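# Typical random codes on parallel and colored Gaussian channels: the exact exponent and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav gave a lower bound on the error exponent of typical random spherical codes over parallel and colored Gaussian channels with mismatched stochastic decoding. We find the exact exponent at every positive rate and show that his bound is exact precisely up to an explicit critical rate. For parallel channels we then determine the error probability itself. Below a threshold rate, it converges after an explicit normalization to a one-sided stable law, which gives its expected logarithm up to $o(1)$. Above the threshold, its ratio to the ensemble average tends to one exponentially fast. The limit laws appear to be new even for the white Gaussian channel with maximum-likelihood decoding.

## 1. Model and previous results

We use the model of [1], with the noise in each band scaled to unit variance. Fix $n\ge1$, signal-to-noise ratios $s_1,\dots,s_n\ge0$ (not all zero), mismatch ratios $\mu_i>0$, and $\beta\in(0,\infty]$. Write $\langle f\rangle=n^{-1}\sum_i f_i$. Let $N=n\ell$ and $M=\lceil e^{NR}\rceil$ with $R>0$. Limits are taken as $\ell\to\infty$, and $C$ denotes constants independent of $\ell$.

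The codewords $X_1,\dots,X_M$ are independent. Each consists of $n$ independent segments, uniform on the sphere of radius $\sqrt\ell$ in $\mathbb R^\ell$. When $x$ is sent, band $i$ outputs $Y_i=\sqrt{s_i}\,x_i+Z_i$, with independent standard Gaussian vectors $Z_i$. The decoder selects $m$ with probability proportional to $e^{\beta g(X_m,Y)}$, where
$$g(x,y)=\sum_i\mu_i\sqrt{s_i}\,x_i\cdot y_i .$$
For $\beta=\infty$ it maximizes $g$. Let $P_e$ be the error probability of the drawn code, averaged over messages. Put $\bar P=\mathbb EP_e$ and $E_{\rm trc}(R)=-\lim N^{-1}\mathbb E\ln P_e$.

Let $\iota(x)=-\frac12\ln(1-x^2)$ and
$$w(y)=\max_{|x|<1}\{xy-\iota(x)\}=\min_{k>0}\tfrac12\{y^2/k+k-1-\ln k\}.\tag{1}$$
Both expressions equal $k-1-\frac12\ln k$ at the root $k\ge1$ of $k(k-1)=y^2$. Throughout, $\lambda$ ranges over the finite numbers in $[0,\beta]$, and
$$u_i=\lambda\mu_i,\qquad S_i=u_i(1-u_i)s_i .$$
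Define
$$B(\theta)=\sup_\lambda\langle S-\theta w(S/\theta)\rangle,\qquad R_0=B(1),\qquad E^-(R)=\sup_{\theta\ge1}\{B(\theta)-(2\theta-1)R\}.$$

**Known results.**

- Merhav [1, Theorem 2 and Corollary 1] proved $E_{\rm trc}\ge E^-$. He showed equality on an interval of low rates for deterministic decoding. For the white channel he also gave a variational formula for $E_{\rm trc}$.
- Exact typical exponents are known for the binary symmetric channel [2] and for constant-composition codes on discrete memoryless channels [3]. A dual lower bound for mismatched stochastic decoding is in [4].
- Cocco, Guillén i Fàbregas and Font-Segura [5] proved a lower bound of the form $\max\{E_{\rm ex}(2R)+R,E_r(R)\}$ for general channels, including mismatched decoding. Here $E_{\rm ex}$ and $E_r$ are the expurgated and random-coding exponents.
- For discrete memoryless channels, $-N^{-1}\ln P_e$ concentrates [6, 7]. The paper [7] also studies its limit law for constant or subexponential $M$. It gives sufficient conditions for asymptotic normality of $P_e$, and shows that normality fails when $E_{\rm trc}>E_r$.

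We add the converse at all rates, for every mismatch and every $\beta$ (Theorem 1). We then go below the exponential scale (Theorem 2).

The phase structure in Theorem 2 is modeled on that of the random energy model [8, 9]. Extreme angles between random points on a sphere were studied in [10]. The ensemble-average calculation in Section 5 follows the methods of [11, 12].

## 2. Results

For $\rho\in(-1,1)^n$ put
$$a=\langle\mu s(1-\rho)\rangle,\quad b=\langle\mu^2s(1-\rho)\rangle,\quad d(\rho)=\max_\lambda(\lambda a-\lambda^2b),\quad I(\rho)=\langle\iota(\rho)\rangle .$$
The maximizer is $\lambda(\rho)=\min\{\beta,a/(2b)\}$. For $\theta>0$ let $\rho^\theta$ minimize $d+\theta I$, and set
$$\lambda_\theta=\lambda(\rho^\theta),\qquad\delta(\theta)=d(\rho^\theta),\qquad r(\theta)=I(\rho^\theta).$$
By Lemma 1 below, $r$ is a decreasing bijection of $(0,\infty)$. Define
$$R_*=\tfrac12r(1),\qquad R_{**}=\tfrac12r(\tfrac12),\qquad R_G=2B(1)-2B(\tfrac12).$$
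With $\rho=\rho^1$, $\lambda=\lambda_1$ and $\kappa_i=1/(1-\rho_i^2)$, define
$$R_{\rm cr}=\big\langle\tfrac12\ln(\kappa+u^2s)+su(1-2u)(1-\rho)\big\rangle .$$
The second term averages to $\lambda(a-2\lambda b)\ge0$, so $R_{\rm cr}>2R_*$. Finally, with $\eta=1-\tau u^2s/k$, let
$$F(s,u,\tau)=\sup_{k>\tau u^2s}\frac12\Big\{\ln\eta+s-\frac{s(1-\tau u)^2}{\eta}-\tau(k-1-\ln k)\Big\},\tag{2}$$
$$E_r(R)=\sup_{0\le\tau\le1}\ \sup_\lambda\ \{\langle F(s,\lambda\mu,\tau)\rangle-\tau R\}.$$

**Theorem 1 (exact exponent).** For every $R>0$, $-N^{-1}\ln P_e$ converges almost surely and in mean to
$$E_{\rm trc}(R)=\max\{E^-(R),E_r(R)\}=\begin{cases}E^-(R),&R\le R_*,\\ R_0-R,&R_*\le R\le R_{\rm cr},\\ E_r(R),&R\ge R_{\rm cr}.\end{cases}$$
Moreover, $E_{\rm trc}(R)=E^-(R)$ if and only if $R\le R_{\rm cr}$.

For the colored channel, let $n\to\infty$ after $\ell\to\infty$, as in [1]. Assume that the pairs $(s_i,\mu_i)$ stay in a compact subset of $[0,\infty)\times(0,\infty)$. Assume also that their empirical law converges to the law of $(\mathrm{snr}(\omega),\mu(\omega))$ for uniform $\omega\in[0,2\pi)$, where $\int\mathrm{snr}>0$. Then the formula and the equality criterion hold for the limiting exponent, with $\langle\cdot\rangle$ replaced by $\frac1{2\pi}\int_0^{2\pi}\cdot\,d\omega$.

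The second theorem needs some constants. Fix $\theta>0$, put $\alpha=1/\theta$, and evaluate $\rho,\lambda,a,b,u,S$ at $(\rho^\theta,\lambda_\theta)$. Let $\zeta_i$ be independent centered Gaussians with variances $(1-\rho_i^2)^2/(1+\rho_i^2)$. Set
$$U=-\frac1{\sqrt n}\sum_iS_i\zeta_i,\qquad V=-\frac1{\sqrt{2nb}}\sum_i\mu_is_i(1-2u_i)\zeta_i,\qquad \Pi=\prod_i(1-\rho_i^4)^{-1/2}.$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put $\chi=\mathbf 1\{\lambda<\beta\}$ and
$$H=\begin{cases}\dfrac{\pi/\beta}{\sin(\pi\lambda/\beta)}\,\dfrac{\varphi(V)}{\sqrt{2b}},&a<2\beta b,\\[2mm] \Phi(V),&a=2\beta b,\\ 1,&a>2\beta b.\end{cases}$$
For $\beta=\infty$ the first fraction means $1/\lambda$. Define
$$K=\frac{\theta\,\Pi\,\mathbb E[H^\alpha\mid U=0]}{\sqrt{8\pi\operatorname{Var}U}},\qquad A_N=2K^\theta N^{-(\theta+\chi)/2}e^{-N(\delta(\theta)+R)}.$$
Let $\nu(dx)=\alpha x^{-\alpha-1}dx$ on $(0,\infty)$. For $\alpha\in(0,1)\cup(1,2)$, let $\mathcal S_\alpha$ be the stable variable with
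$$\mathbb Ee^{\mathrm iz\mathcal S_\alpha}=\exp\int\big(e^{\mathrm izx}-1-\mathrm izx\mathbf 1\{\alpha>1\}\big)\,\nu(dx).$$

**Theorem 2 (limit laws).** Fix $n$, and let $\theta$ solve $r(\theta)=2R$.

**(a)** If $R<R_*$, then $\alpha<1$ and $P_e/A_N\Rightarrow\mathcal S_\alpha$. With $\gamma_{\rm E}$ denoting Euler's constant,
$$\mathbb E\ln P_e=\ln A_N+\theta\ln\Gamma(1-\alpha)+(\theta-1)\gamma_{\rm E}+o(1),\qquad \operatorname{Var}\ln P_e\to\frac{\pi^2}6(\theta^2-1).$$

**(b)** If $R=R_*$, then $\ln(P_e/\bar P)\to\ln f_*$ in $L^1$, where $f_*=\mathbb E[H;U>0]/\mathbb EH$. In particular $f_*=\frac12$, except possibly when $a=2\beta b$.

**(c)** If $R>R_*$, then $\mathbb E|P_e/\bar P-1|$ and $\mathbb E|\ln(P_e/\bar P)|$ are exponentially small in $N$.

**(d)** If $R_*<R<R_{**}$, then $1<\alpha<2$ and $(P_e-\bar P)/A_N\Rightarrow\mathcal S_\alpha$. On the nonempty interval $R_{**}<R<R_G$, we have $(P_e-\bar P)/\sqrt{\operatorname{Var}P_e}\Rightarrow\mathcal N(0,1)$.

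**(e)** If $R<R_{\rm cr}$, then $\bar P\sim\Pi\,\mathbb E[H]\,N^{-\chi/2}e^{-N(R_0-R)}$, with the constants evaluated at $\theta=1$.

Thus $\mathbb E\ln P_e$ is explicit up to $o(1)$ for all $0<R<R_{\rm cr}$, and equals $\ln\bar P+o(1)$ at all higher rates. We do not identify the law of $P_e-\bar P$ for $R\in\{R_*,R_{**}\}$ or $R\ge R_G$.

**Example.** For the white channel with maximum-likelihood decoding, $\rho=\sqrt{1-e^{-4R}}$, $\theta=se^{-4R}/(4\rho)$, and
$$A_N=\frac{2}{\sqrt{\pi Ns(1-\rho)}}\Big(\frac{e^{2R}}{\rho\sqrt{8\pi N}}\Big)^{\theta}e^{-N(s(1-\rho)/4+R)} .$$

## 3. Preliminaries

**Lemma 1.** The minimizer $\rho^\theta$ is unique and satisfies $\theta\iota'(\rho_i^\theta)=S_i$ at $\lambda=\lambda_\theta$. The function $r$ is a continuous decreasing bijection of $(0,\infty)$, and $B(\theta)=\delta(\theta)+\theta r(\theta)$. Furthermore:

1. If $r(\theta)=2R\le2R_*$, then $E^-(R)=\delta(\theta)+R$. If $R\ge R_*$, then $E^-(R)=R_0-R$.
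2. If $\theta<\theta_0\le1$, then $\delta(\theta)+r(\theta)>\delta(\theta_0)+r(\theta_0)$.
3. If $\theta\ne1$, then $R_0>\delta(\theta)+(2\theta-\theta^2)r(\theta)$.

*Proof.* The function $d=\max_\lambda\langle S(1-\rho)\rangle$ is positive, bounded and convex. It is $C^1$ with $\partial_id=-S_i/n$, because its maximizer is unique and continuous. The function $I$ is strictly convex with compact sublevel sets. This gives existence, uniqueness and continuity of $\rho^\theta$, and the first-order condition. That condition makes $(\rho^\theta,\lambda_\theta)$ a saddle point of $\langle S(1-\rho)\rangle+\theta I(\rho)$, so $B=\delta+\theta r$.

Since $d>0$, we have $S\ne0$. Hence $\rho^\theta\neq0$, and $\rho^\theta$ determines $\theta$. Therefore
$$\delta(\theta_0)+\theta_0r(\theta_0)<\delta(\theta)+\theta_0r(\theta)\qquad(\theta\ne\theta_0).\tag{3}$$
Adding (3) to its counterpart with $\theta,\theta_0$ exchanged shows that $r$ is strictly decreasing. As $\theta\to\infty$, $r\le d(0)/\theta\to0$. As $\theta\to0$, $\delta(\theta)\to\inf d=0$. This forces $r\to\infty$, since $d$ is bounded away from zero on each sublevel set of $I$.

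The first half of item 1 follows from (3). So does the second, since $B(\theta)\le R_0+2(\theta-1)R_*$. For item 2, add $(1-\theta_0)r(\theta_0)\le(1-\theta_0)r(\theta)$ to (3).

For item 3, note that $\sqrt I$ is the Euclidean norm of the sequence $(|\rho_i|^j/\sqrt{2jn})_{i\le n,\,j\ge1}$. Its entries are nonnegative and convex, and those with $j=2$ are strictly convex in $\rho_i$. So $\sqrt I$ is strictly convex. With $r=r(\theta)$, the function $d+2\theta\sqrt{rI}$ has zero gradient at $\rho^\theta$, which is thus its unique minimizer. Consequently
$$\delta(\theta)+2\theta r<d(\rho^1)+2\theta\sqrt{rI(\rho^1)}\le R_0+\theta^2r.\qquad\square$$

**Pairwise errors.** Let $\rho_i=x_i\cdot x_i'/\ell$ for two codewords $x,x'$. When $x$ is sent, $\Delta=g(x',Y)-g(x,Y)$ is Gaussian with mean $-Na$ and variance $2Nb$. The error probability of this two-word code is
$$p(\rho)=\mathbb E\,(1+e^{-\beta\Delta})^{-1},$$
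where the integrand means $\mathbf 1\{\Delta\ge0\}$ if $\beta=\infty$. For random codewords the $\rho_i$ are independent, with density
$$\gamma_\ell\,e^{-(\ell-3)\iota(x)},\qquad\gamma_\ell\sim\sqrt{\ell/2\pi}.\tag{4}$$

Write $p_{mj}=p_{jm}$ for the value of $p$ at $X_m,X_j$, write $p$ for a generic copy, and put $T=\sum_{m<j}p_{mj}$. Given $X_m$, the variables $(p_{mj})_{j\ne m}$ are i.i.d., and by rotation invariance their law does not depend on $X_m$. In particular, the terms of $T$ are pairwise independent.

The error probability $\varepsilon_m$ of message $m$ satisfies
$$\max_{j\ne m}p_{mj}\le\varepsilon_m\le\sum_{j\ne m}p_{mj},\qquad\text{so}\qquad2\max_{m<j}p_{mj}\le MP_e\le2T.\tag{5}$$
Since $p\ge\frac12\Phi(-a\sqrt{N/(2b)})$ and $a^2/b$ is bounded, almost surely
$$e^{-CN}\le P_e\le1.\tag{6}$$

## 4. Sharp asymptotics for one pair

Fix any $\theta>0$ and its constants from Section 2. Put
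$$t_N^0=N^{-\chi/2}e^{-N\delta},\qquad t_N=t_N^0\,(K/\sqrt N)^\theta .$$
When $r(\theta)=2R$, we have $A_N\sim2t_N/M$.

**Lemma 2.** Put $\zeta=\sqrt\ell(\rho-\rho^\theta)$, and regard $U,V,H$ as functions of $\zeta$. Then
$$p=t_N^0H_N(\zeta)e^{-\sqrt NU},\qquad\text{and $\zeta$ has density }\ e^{-Nr+\alpha\sqrt NU}\phi_N(\zeta).\tag{7}$$
Here $H_N\to H$ and $\phi_N\to\Pi\phi$ locally uniformly, where $\phi$ is the density of the Gaussian vector of Section 2. Also $H_N\le C(1+|\zeta|)$ and $\phi_N\le Ce^{-|\zeta|^2/4}$ for $\ell\ge6$.

*Proof.* By Lemma 1,
$$\iota(\rho_i)=\iota(\rho_i^\theta)+\alpha S_i(\rho_i-\rho_i^\theta)+\mathcal B_i,$$
where $\mathcal B_i$ is the second-order Taylor remainder. Since $\iota''(x)=(1+x^2)/(1-x^2)^2\ge1$, we have $\mathcal B_i\ge\zeta_i^2/(2\ell)$. Now (4) gives the density in (7), with
$$\phi_N=\prod_i\gamma_\ell\,\ell^{-1/2}e^{3\iota(\rho_i)-\ell\mathcal B_i}$$
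on its support. Taylor's theorem gives the limit of $\phi_N$, and $\iota(\rho_i)\le\mathcal B_i+C$ gives the bound.

Next tilt the law of $\Delta$ by $e^{\lambda\Delta}$, with $\lambda=\lambda_\theta$. In this paragraph $a,b$ are evaluated at $\rho$. Since $N(\lambda a-\lambda^2b)=N\delta+\sqrt NU$, the formula for $p$ holds with
$$H_N=N^{\chi/2}\,\mathbb E\,\psi\big(\sqrt{2Nb}\,(G-V_N)\big),\qquad\psi(x)=\frac{e^{-\lambda x}}{1+e^{-\beta x}}\le1,\qquad V_N=\frac{\sqrt N(a-2\lambda b)}{\sqrt{2b}},$$
where $G$ is standard normal. Locally uniformly, $V_N\to V$ in the first two cases of the definition of $H$, and $V_N\to+\infty$ in the third.

If $\lambda=\beta$, then $\psi(x)=1/(1+e^{\beta x})$, so $H_N\le1$ and $H_N\to H$. If $\lambda<\beta$, then
$$H_N=\frac1{\sqrt{2b}}\int\psi(x)\,\varphi\Big(V_N+\frac x{\sqrt{2Nb}}\Big)dx,\qquad\int\psi=\frac{\pi/\beta}{\sin(\pi\lambda/\beta)},$$
so again $H_N\to H$. In this case $H_N\le C$ for $\rho$ in a fixed neighborhood of $\rho^\theta$. Outside that neighborhood, $H_N\le\sqrt N\le C|\zeta|$. $\square$

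**Lemma 3.** Let $f:(0,\infty)\to\mathbb C$ be piecewise continuous, with $|f(x)|\le C\min(x^{\alpha_1},x^{\alpha_2})$ for some $0\le\alpha_1<\alpha<\alpha_2$. Then, uniformly in $|\xi|\le N^{1/3}$,
$$\tfrac12e^{Nr}\,\mathbb Ef\Big(\frac p{t_Ne^\xi}\Big)=e^{-\alpha\xi}\Big(\int f\,d\nu+o(1)\Big).$$

*Proof.* Take any sequence of such $\xi$, and define $\xi'=o(\sqrt N)$ by $t_Ne^\xi=t_N^0e^{\xi'}$. Complete $U$ to linear coordinates $(U,\zeta')$, and express the densities in these coordinates. Substituting $y=-\sqrt NU-\xi'$ in (7) gives
$$\mathbb Ef\Big(\frac p{t_Ne^\xi}\Big)=\frac{e^{-Nr-\alpha\xi'}}{\sqrt N}\iint e^{-\alpha y}f(H_Ne^y)\,\phi_N\,dy\,d\zeta'.$$
By Lemma 2 the integrand is dominated by $Ce^{-(|y|+|\zeta'|^2)/C}$. For fixed $y$ we have $U\to0$. Also
$$\int e^{-\alpha y}f(He^y)\,dy=\theta H^\alpha\int f\,d\nu .$$
So the double integral tends to $2K\int f\,d\nu$. Finally, $e^{-\alpha\xi'}=e^{-\alpha\xi}\sqrt N/K$. $\square$

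Applying (7) with $\theta=1$ and with $\theta=\frac12$ gives, by dominated convergence,
$$\mathbb Ep\sim\Pi\,\mathbb E[H]N^{-\chi/2}e^{-NR_0},\qquad\mathbb Ep^2=e^{-2NB(1/2)+o(N)},\tag{8}$$
where the constants are those of $\theta=1$. For $\theta=1$, the event $p\le t_N^0$ is the event $\sqrt NU\ge\ln H_N$. The same argument therefore gives
$$\mathbb E[p;\,p\le t_N^0]/\mathbb Ep\to f_*.\tag{9}$$

## 5. The ensemble average

Let $\Xi$ be an independent standard exponential variable, and put $W=(Z,\Xi)$. Let $\Delta_{mj}$ be the value of $\Delta$ when $X_m$ is sent and $X_j$ competes. Define $\pi_{mj}=1-\exp(-\Xi e^{\beta\Delta_{mj}})$, or $\pi_{mj}=\mathbf 1\{\Delta_{mj}\ge0\}$ if $\beta=\infty$. Since $\mathbb Ee^{-\Xi x}=1/(1+x)$,
$$p_{mj}=\mathbb E_W\pi_{mj},\qquad\varepsilon_m=\mathbb E_W\Big[1-\prod_{j\ne m}(1-\pi_{mj})\Big].\tag{10}$$
Put $q_m=\mathbb E[\pi_{mj}\mid X_m,W]$ and $\Lambda_m=(M-1)q_m$. Then $\bar P=\mathbb E[1-(1-q_1)^{M-1}]$, so
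$$\tfrac12\mathbb E\min(1,\Lambda_1)\le\bar P\le\mathbb E\min(1,\Lambda_1),\qquad0\le(M-1)\mathbb Ep-\bar P\le\mathbb E[\Lambda_1\min(1,\Lambda_1)].\tag{11}$$

**Lemma 4.** We have $-N^{-1}\ln\bar P\to E_r(R)$. Also $E_r(R)\ge R_0-R$, with equality exactly when $R\le R_{\rm cr}$. If $R<R_{\rm cr}$, then $1-\bar P/((M-1)\mathbb Ep)$ is exponentially small.

*Proof.* We use the following minimax theorem [13, Ch. 6]. Let $f(x,y)$ be real-valued on a product of convex sets, convex and continuous in $x$, and concave in $y$. If $f(\cdot,y_0)$ has compact sublevel sets for some $y_0$, then $\inf_x\sup_yf=\sup_y\inf_xf$.

*Step 1: the variational formula.* Given the sent word $x$, put $c_i=x_i\cdot Y_i/\ell$ and $v_i=|Y_i|^2/\ell$. The variables $c_i\sim\mathcal N(\sqrt{s_i},1/\ell)$ and $\ell(v_i-c_i^2)$ are independent, and the latter is chi-squared with $\ell-1$ degrees of freedom. By Stirling's formula, $(c,v)$ has density $e^{-N\mathcal D+O(\ln N)}$ uniformly on compact subsets of $\Omega=\{v_i>c_i^2\ \forall i\}$, where
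$$\mathcal D(c,v)=\tfrac12\big\langle v-2\sqrt s\,c+s-1-\ln(v-c^2)\big\rangle .$$
This function is strictly convex with compact sublevel sets. By Chernoff bounds, for any prescribed $C$ some compact subset of $\Omega$ has probability at least $1-e^{-CN}$ for large $N$.

Let $Q=\mathbb E[\min(1,e^{\beta\Delta_{12}})\mid X_1,Z]$, with $Q=q_1$ if $\beta=\infty$. Then
$$\tfrac12\min(1,\Xi)\,Q\le q_1\le\max(1,\Xi)\,Q .$$
So $\Lambda_1$ may be replaced by $MQ$ in (11), at the cost of constant factors.

The bandwise correlation coefficients of $X_2$ with $Y$ have law (4). Define, with $\infty\cdot0=0$,
$$J(c,v)=\min_\rho\big\{I(\rho)+\beta[\langle\mu\sqrt s(c-\sqrt v\rho)\rangle]_+\big\}=\sup_\lambda\big\langle u\sqrt s\,c-w(u\sqrt{sv})\big\rangle .$$
The second equality is minimax. We have $0\le J\le I(c/\sqrt v)$, and $J$ is convex by (1). Hence $J$ is continuous on $\Omega$.

From (4), $Q\le(2\gamma_\ell)^ne^{-(1-3/\ell)NJ}$. Integrating near the minimizing $\rho$ gives $\liminf N^{-1}\ln Q\ge-J$ pointwise. Use the first bound on compact sets, and the second with Fatou's lemma. This yields
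$$-N^{-1}\ln\bar P\to\min_\Omega\{\mathcal D+[J-R]_+\},\tag{12}$$
$$(M-1)\mathbb Ep-\bar P\le\exp\Big(-N\min_\Omega\{\mathcal D+J-R+[J-R]_+\}+o(N)\Big).\tag{13}$$

*Step 2: duality.* Write $[J-R]_+=\max_{0\le\tau\le1}\tau(J-R)$. Apply minimax in $\tau$ and then in $\lambda$. The infimum separates over the bands, and each band contributes
$$\inf_{v>c^2}\Big\{\tfrac12\big(v-2\sqrt sc+s-1-\ln(v-c^2)\big)+\tau\big(u\sqrt sc-w(u\sqrt{sv})\big)\Big\}.\tag{14}$$
Insert (1) and apply minimax in $k$. With $z=v-c^2$, the expression to be minimized is
$$\tfrac12\big\{\eta z-1-\ln z+\eta c^2-2\sqrt s(1-\tau u)c+s-\tau(k-1-\ln k)\big\}.$$
Its infimum is $-\infty$ if $\eta\le0$. Otherwise it is attained at $z=1/\eta$ and $c=\sqrt s(1-\tau u)/\eta$. Thus (14) equals (2), and the limit in (12) is $E_r(R)$.

*Step 3: the critical rate.* At $\tau=1$, substituting $k=\kappa+u^2s$ in (2) and using (1) gives $F=S-w(S)$. Hence $\min(\mathcal D+J)=R_0$.

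Now freeze $\lambda=\lambda_1$ and $k_i=\kappa_i+u_i^2s_i$, with $\kappa_i$ as in Section 2. By Lemma 1, $S_i=\kappa_i\rho_i^1$ and $S_i^2=\kappa_i(\kappa_i-1)$. The affine function
$$J_0=\Big\langle u\sqrt sc-\frac{u^2sv}{2k}-\frac{k-1-\ln k}2\Big\rangle\le J$$
therefore also satisfies $\min(\mathcal D+J_0)=R_0$. So $\mathcal D+J$ and $\mathcal D+J_0$ have the same unique minimizer, and $J=J_0$ there. At that point $c=\sqrt s(1-u)k/\kappa$ and $v=c^2+k/\kappa$. Hence $u^2sv=k(k-1)$, and
$$J=\big\langle Sk/\kappa-k+1+\tfrac12\ln k\big\rangle=R_{\rm cr}.$$

Thus the minimum in (12) is at least $R_0-R$, with equality exactly when $R\le R_{\rm cr}$. For $R<R_{\rm cr}$, the minimum in (13) is attained and strictly exceeds $R_0-R$. Comparing with (8) finishes the proof. $\square$

## 6. Three inequalities for the whole code

The first inequality compares $T$ with an i.i.d. sum. The second compares $P_e$ with the union bound. The third remains effective at rates where the union bound is useless.

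**Lemma 5.** For $M\ge3$, $N\ge2$, real $z$ and $t>0$,
$$\Big|\mathbb Ee^{\mathrm izT}-(\mathbb Ee^{\mathrm izp})^{\binom M2}\Big|\le2M^3\big(\mathbb E|1-e^{\mathrm izp}|\big)^2,\tag{15}$$
$$\operatorname{Var}(2T-MP_e)\le6M^3(\mathbb Ep)^2,\tag{16}$$
$$\mathbb E\Big|\frac{P_e}{\bar P}-1\Big|\le\frac{5N}{\sqrt M}+4Ne^{-N/2}+\sqrt{\frac{8Nt}{M\bar P}}+\frac{4M\,\mathbb E[p;p>t]}{\bar P}.\tag{17}$$

*Proof of (15).* Enumerate the pairs of codewords, and let $\omega_j$ be the value of $e^{\mathrm izp}$ at the $j$th pair. Put $\epsilon=\mathbb E|1-\omega_j|$. Let $O_j=\prod_{h<j}\omega_h$, and let $O_j'$ be the subproduct over pairs disjoint from pair $j$. Since $O'_j$ is independent of $\omega_j$,
$$\mathbb EO_{j+1}-\mathbb E\omega_j\,\mathbb EO_j=\mathbb E[(\omega_j-\mathbb E\omega_j)(O_j-O_j')].$$
We have $|O_j-O_j'|\le\sum_h|1-\omega_h|$, summed over fewer than $2M$ other pairs that meet pair $j$. By pairwise independence, the displayed quantity has modulus at most $4M\epsilon^2$. Telescoping proves (15).

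*Proof of (16).* A superscript $(k)$ means that codeword $k$ has been deleted from the code. Put $\Psi=2T-\sum_m\varepsilon_m$. The Efron–Stein inequality [14, Ch. 3] gives $\operatorname{Var}\Psi\le\sum_k\mathbb E(\Psi-\Psi^{(k)})^2$. Here $\Psi-\Psi^{(k)}=G_1+G_2$, with
$$G_1=\sum_{m\ne k}p_{km}-\varepsilon_k,\qquad G_2=\sum_{m\ne k}\big(p_{km}-\varepsilon_m+\varepsilon_m^{(k)}\big).$$
By (5), $0\le G_1\le\sum_mp_{km}-\max_mp_{km}$. Hence $G_1^2\le\sum_{m\ne j}p_{km}p_{kj}$, and $\mathbb EG_1^2\le M^2(\mathbb Ep)^2$.

By (10) and (5), the $m$th term of $G_2$ lies between $0$ and $\min(p_{km},\sum_{j\ne k,m}p_{mj})$. Therefore
$$G_2^2\le\sum_{m\ne k}\ \sum_{j\ne k,m}p_{km}(p_{mj}+p_{kj}),$$
and $\mathbb EG_2^2\le2M^2(\mathbb Ep)^2$. Since $(1+\sqrt2)^2<6$, (16) follows.

*Proof of (17).* Now put $\Psi=\sum_m\varepsilon_m=MP_e$. Suppose that $0\le\Psi-\Psi^{(k)}\le D_k'+D_k''$ with $D'_k,D''_k\ge0$. Then
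$$\mathbb E|\Psi-\mathbb E\Psi|\le\Big(\sum_k\mathbb E(D_k')^2\Big)^{1/2}+2\sum_k\mathbb ED_k''.\tag{18}$$
Indeed, if $\mathbb E_k$ denotes expectation given $X_1,\dots,X_k$, then $\Psi-\mathbb E\Psi=\sum_k(\mathbb E_k-\mathbb E_{k-1})(\Psi-\Psi^{(k)})$. Split $\Psi-\Psi^{(k)}$ into its minimum with $D'_k$ and the remainder. Use orthogonality of martingale differences for the first parts and the triangle inequality for the second.

Let $\tilde p_{mk}=\mathbb E_W[\pi_{mk};\Lambda_m\le N]\le p_{mk}$. By rotation invariance it depends only on the correlation vector of $X_m$ and $X_k$. So it is symmetric, and $(\tilde p_{mk})_{m\ne k}$ is an i.i.d. family. Likewise, $\mathbb P_W(\Lambda_m>N)$ does not depend on $X_m$. By (11),
$$\mathbb P_W(\Lambda_m>N)\le2\bar P,\qquad(M-1)\mathbb E\tilde p_{mk}=\mathbb E[\Lambda_1;\Lambda_1\le N]\le2N\bar P .$$
By (10), $\varepsilon_k\le2\bar P+\sum_{m\ne k}\tilde p_{km}$ and
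$$\Psi-\Psi^{(k)}=\varepsilon_k+\sum_{m\ne k}\mathbb E_W\Big[\pi_{mk}\prod_{j\ne m,k}(1-\pi_{mj})\Big].$$
We may therefore take
$$D_k'=2\bar P+2\sum_{m\ne k}\min(\tilde p_{mk},t),$$
$$D_k''=2\sum_{m\ne k}p_{mk}\mathbf 1\{p_{mk}>t\}+\sum_{m\ne k}\mathbb E_W\Big[\pi_{mk}\prod_{j\ne m,k}(1-\pi_{mj});\ \Lambda_m>N\Big].$$
The variable $D_k'$ has mean at most $5N\bar P$ and variance at most $8Nt\bar P$. The last sum in $D_k''$ has mean
$$\mathbb E[\Lambda_1(1-q_1)^{M-2};\Lambda_1>N]\le\mathbb E[\Lambda_1e^{-\Lambda_1/2};\Lambda_1>N]\le2Ne^{-N/2}\bar P.$$
Substituting into (18) and dividing by $M\bar P$ proves (17). $\square$

## 7. Proof of Theorem 2

Part (e) follows from (8) and Lemma 4. For the other parts $r(\theta)=2R$, so the factor $\frac12e^{Nr}$ in Lemma 3 may be replaced by $\binom M2$.

By pairwise independence, the number of pairs with $p_{mj}$ above a given level has variance at most its mean. Chebyshev's inequality and Lemma 3 thus give
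$$\mathbb P\big(\max_{m<j}p_{mj}\le t_Ne^{-x}\big)\le Ce^{-\alpha x}\qquad(0\le x\le N^{1/3}).\tag{19}$$

**Part (a).** Here $\alpha<1$. Lemma 3 gives
$$\tbinom M2\,\mathbb E(e^{\mathrm izp/t_N}-1)\to\int(e^{\mathrm izx}-1)\,d\nu,\qquad\mathbb E|1-e^{\mathrm izp/t_N}|=O(M^{-2}).$$
By (15), $T/t_N\Rightarrow\mathcal S_\alpha$.

Fix $\epsilon>0$. Since $\mathbb P(p>\epsilon t_N)=O(M^{-2})$, with probability $1-O(1/M)$ no two pairs sharing a codeword both exceed $\epsilon t_N$. On that event, (5) gives
$$0\le2T-MP_e\le2\sum_{m<j}p_{mj}\mathbf 1\{p_{mj}\le\epsilon t_N\}.$$
By Lemma 3, the right side has mean asymptotic to $2t_N\alpha\epsilon^{1-\alpha}/(1-\alpha)$. Letting $\epsilon\to0$ shows that $(2T-MP_e)/t_N\to0$ in probability. Hence $P_e/A_N\Rightarrow\mathcal S_\alpha$.

For the moments, put $L_N=\ln(MP_e/(2t_N))$. For $0\le x\le N^{1/3}$, Lemma 3 gives
$$\mathbb P(T>t_Ne^x)\le\tbinom M2\,\mathbb E\min\big(1,p/(t_Ne^x)\big)\le Ce^{-\alpha x}.$$
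With (5) and (19), this yields $\mathbb P(|L_N|>x)\le Ce^{-\alpha x}$ in the same range. Also $|L_N|\le CN$ by (6). So every moment of $L_N$ is bounded, and the moments converge to those of $\ln\mathcal S_\alpha$.

We have $\mathbb Ee^{-x\mathcal S_\alpha}=\exp(-\Gamma(1-\alpha)x^\alpha)$. Integrating against $x^{z-1}/\Gamma(z)$ gives
$$\mathbb E\mathcal S_\alpha^{-z}=\Gamma(1-\alpha)^{-\theta z}\,\frac{\Gamma(1+\theta z)}{\Gamma(1+z)}.$$
Two logarithmic derivatives at $z=0$ give the stated mean and variance.

**Part (b).** Here $\theta=1$, and $\mathbb ET$ has the order of $t_N^0$ by (8). Let $T'=\sum_{m<j}p_{mj}\mathbf 1\{p_{mj}\le t_N^0\}$. Lemma 3 with $f(x)=\min(1,x^2)$ and $e^\xi=\sqrt N/K$ gives
$$\mathbb P(T\ne T')+\operatorname{Var}(T'/t_N^0)=O(N^{-1/2}).$$
By (9), $\mathbb ET'/\mathbb ET\to f_*$. Since $R_*<R_{\rm cr}$, Lemma 4 shows that the nonnegative variable $(2T-MP_e)/\mathbb ET$ has exponentially small mean. So $L_N=\ln(P_e/\bar P)$ satisfies
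$$\mathbb P(|L_N-\ln f_*|>\epsilon)=O(N^{-1/2})\qquad\text{for each }\epsilon>0.$$
Markov's inequality, (5) and (19) give $\mathbb P(|L_N|>2N^{1/3})\le Ce^{-N^{1/3}}$. Also $|L_N|\le CN$. Therefore
$$\mathbb E|L_N-\ln f_*|\le\epsilon+O(N^{-1/6})+O(Ne^{-N^{1/3}}),$$
which proves convergence in $L^1$. If $a\ne2\beta b$, then $H$ is even in $\zeta$ and $U$ is odd, so $f_*=\frac12$.

**Part (c).** Put $r_0=\max(R,2R_*)<2R$ and let $r(\theta_0)=r_0$. Then $\theta<\theta_0\le1$. Let $t_N'$ be the threshold of Lemma 3 for $\theta_0$, so that $\mathbb P(p>t_N')\sim2e^{-Nr_0}$. The $p_{1j}$ are i.i.d. and $Me^{-Nr_0}$ is bounded, so (5) gives
$$\bar P\ge t_N'\,\mathbb P\big(\max_jp_{1j}>t_N'\big)\ge C^{-1}t_N'Me^{-Nr_0}.$$
Consequently
$$\frac{t_N}{M\bar P}\le\exp\big(-N[\delta(\theta)+r(\theta)-\delta(\theta_0)-r(\theta_0)]+o(N)\big),$$
which is exponentially small by Lemma 1(2).

Since $\alpha>1$, Lemma 3 applies to $f(x)=x\mathbf 1\{x>1\}$ and gives $M\,\mathbb E[p;p>t_N]=O(t_N/M)$. Hence every term of (17) with $t=t_N$ is exponentially small. Finally, (6) implies $|\ln(P_e/\bar P)|\le CN|P_e/\bar P-1|$.

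**Part (d), stable range.** Here $\frac12<\theta<1$, so Lemma 1(3) gives $R_0>\delta(\theta)+\frac32R$. By (8),
$$M^3(\mathbb Ep)^2=o(t_N^2).\tag{20}$$
By (16), it suffices to prove $(T-\mathbb ET)/t_N\Rightarrow\mathcal S_\alpha$. By (15) and (20), we may compute the characteristic function as if the terms of $T$ were independent. Its logarithm is then
$$\tbinom M2\,\mathbb E\big(e^{\mathrm izp/t_N}-1-\mathrm izp/t_N\big)+O\big(M^2(\mathbb Ep)^2/t_N^2\big).$$
By Lemma 3 and (20), this tends to $\int(e^{\mathrm izx}-1-\mathrm izx)\,d\nu$.

**Part (d), Gaussian range.** Lemma 1(3) at $\theta=\frac12$ reads $R_0>B(\frac12)+\frac12R_{**}$, that is, $R_G>R_{**}$.

Let $R_{**}<R<R_G$ and $\Sigma_N^2=\operatorname{Var}T=\binom M2\operatorname{Var}p$. By (8), $M(\mathbb Ep)^2=o(\mathbb Ep^2)$. Hence
$$M^3(\mathbb Ep)^2=o(\Sigma_N^2),\qquad\Sigma_N=e^{-N(B(1/2)-R)+o(N)}.$$
By (16), $\operatorname{Var}(MP_e)\sim4\Sigma_N^2$. By (15) and (16), it remains to check Lindeberg's condition for $\binom M2$ independent copies of $p$.

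Inequality (3) with $\theta_0=\frac12$ gives $B(\frac12)-R<\delta(\theta)$, so $t_N=o(\Sigma_N)$. Since $\alpha>2$, Lemma 3 gives
$$\tbinom M2\,\mathbb E[p^2;p>t_N]=O(t_N^2)=o(\Sigma_N^2).$$
Together with $\mathbb Ep=o(\Sigma_N)$, this implies Lindeberg's condition. $\square$

## 8. Proof of Theorem 1

**Fixed $n$.** Theorem 2(a)–(c), with Lemmas 1 and 4, gives convergence in mean to $E^-(R)$ for $R\le R_*$ and to $E_r(R)$ for $R\ge R_*$. In each case, the bounds of Section 7 make the probability of a deviation of $\ln P_e$ by $\epsilon N$ summable in $\ell$. The Borel–Cantelli lemma gives almost sure convergence.

By Lemma 1, $E^-\ge R_0-R$, with equality for $R\ge R_*$. By Lemma 4, $E_r\ge R_0-R$, with equality exactly for $R\le R_{\rm cr}$. Since $R_*<R_{\rm cr}$, the formula and the equality criterion follow.

**The colored limit.** The function $F$ is lower semicontinuous by (2) and upper semicontinuous by (14), hence continuous. All the optimizations can be restricted to compact sets that do not depend on $n$, for large $n$:

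- In $B(\theta)$ we may take $\lambda\le1/(2\inf\mu)$. Beyond this point every $S_i$ is nonincreasing in $\lambda$, and $S-\theta w(S/\theta)$ is increasing in $S$.
- In $E^-(R)$ we may take $\theta\le1+\sup s/(8R)$, since $0\le B(\theta)\le\sup s/4$.
- For $E_r$, choose $x_0<1$ and $\epsilon>0$ with $x_0\sqrt{s(1+s)}\ge(1+\epsilon)s$ on the bounded range of $s$. Testing $(c,v)=(\sqrt s,1+s)$ in (14) gives $\langle F\rangle\le\tau(\iota(x_0)-\epsilon\lambda\langle\mu s\rangle)$. Since $\lambda=0$ gives $F=0$, and $\langle\mu s\rangle$ has a positive limit, we may take $\lambda$ bounded.

On these compact sets the averages converge uniformly to the integrals. So $E^-$, $E_r$ and $R_0$ converge to their integral versions.

The integral of $S-w(S)$ is strictly concave in $\lambda$, so $\lambda_1$ converges to its unique maximizer. Since $\rho_i^1=w'(S_i)$, the rates $R_*$ and $R_{\rm cr}$ also converge to their integral versions. The three-range formula passes to the limit, at the endpoints by continuity in $R$.

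It remains to show that $E_r(R)>E^-(R)$ for $R>R_{\rm cr}$ in the limit. Freeze $\lambda$ and $k(\omega)$ as in Step 3 of Lemma 4. The integral of the expression in (2) is then a smooth function of $\tau\in[0,1]$. At $\tau=1$ its value is $R_0$. Its derivative there is the value of $J_0$ at the minimizer, namely $R_{\rm cr}$. For $R>R_{\rm cr}$, taking $\tau$ slightly below $1$ gives $E_r(R)>R_0-R=E^-(R)$. $\square$
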